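# Adapting to an arbitrary spectrum via singular value shrinkage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study estimation of an $n\times p$ normal mean matrix, $n\ge p$, by shrinking the singular values of the observation. The benchmark is the ideal rule, which chooses every shrunken value with knowledge of the mean. First, we construct an estimator whose Frobenius risk exceeds the ideal risk by at most $Cp$. The constant is absolute, and nothing is assumed about the rank, norm, spectrum or shape of the mean. Next, we show that no estimator has a remainder below $p$. Then, we deduce that one estimator is within $Cp$ of the minimax risk on every orthogonally invariant parameter space. The result extends to all polar group actions, with $p$ replaced by the dimension of the orbit space.

## 1 Introduction

Consider the observation
$$X=M+Z,$$
where $M\in\mathbb R^{n\times p}$ is unknown, $n\ge p$, and the entries of $Z$ are independent ${\rm N}(0,1)$. The risk of an estimator is $R(M,\hat M)={\rm E}\|\hat M-M\|_{\rm F}^2$. Let $X=\sum_k x_ku_kv_k^\top$ be the singular value decomposition, with $0<x_1<\dots<x_p$. We call $\hat M=\sum_k\hat d_ku_kv_k^\top$ a spectral estimator. Its loss is
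$$\|\hat M-M\|_{\rm F}^2=\Big\|M-\sum_kd_ku_kv_k^\top\Big\|_{\rm F}^2+\sum_k(\hat d_k-d_k)^2,\qquad d_k=u_k^\top Mv_k.\tag{1}$$
Thus the $d_k$ are the ideal singular values. The expectation of the first term on the right is the ideal risk $R_{\rm id}(M)$. We ask how closely it can be approached without knowing $M$.

For $p=1$, the James–Stein oracle inequality has a bounded remainder, which is the basis of sharp adaptation by blockwise shrinkage [13]. Matsuda [16] extended this inequality to the Efron–Morris estimator [9], with a linear oracle as the benchmark. The Frobenius remainder is then of order $p^2$, which is as large as the risk of $X$ itself when $p$ is comparable to $n$. Stein [19] proposed a nonlinear spectral estimator, whose dominance properties are studied in [21].

Optimal nonlinear shrinkage has mostly been studied asymptotically. The limiting rule is known for fixed rank [11, 17]. For growing rank, it was derived for covariance matrices in [14], for symmetric means in [4], and for rectangular means in [18, 20]; see [22] for non-Gaussian noise. Stein's identity was used to justify such rules in [2, 18]. Local laws give rates for the analogues of $d_k$ in covariance and deformed Wigner models [6, 10, 15]. These rates require a signal of bounded normalized norm, and they lose a small power of $n$. We know of no earlier work that determines the order of the optimal remainder.

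Here we construct a spectral estimator such that, for all $n\ge p\ge1$ and all $M$,
$$R(M,\hat M)\le R_{\rm id}(M)+Cp.$$
In other words, the ideal singular values are estimated with bounded average squared error. For comparison, the average squared error of the $x_k$ is $n$ at $M=O$.

The estimator takes successive medians of local averages of Stein's raw estimates. Its analysis uses no local law. We condition on the unordered values $|d_k|$, which turns the problem into estimation of a fixed monotone sequence. Monotonicity then forces the singular values to be well spaced, and this controls the noise in the local averages.

Section 2 reviews the oracles, and Section 3 presents the estimator and the main theorem. Sections 4–6 contain the proof. Section 7 treats adaptive minimaxity and other matrix spaces, and Section 8 concludes.

The contributions are (i) an oracle inequality of optimal order for ideal singular value shrinkage, (ii) adaptive minimaxity over all orthogonally invariant parameter spaces, and (iii) the order of the minimax regret for every polar action.

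We write $A\lesssim B$ when $A\le CB$ for an absolute constant $C$. A random variable is $O_*(t)$ if its $L^q$ norm is at most $C_qt$ for every $q<\infty$. A dyadic number is a power of two.

## 2 Preliminaries

### 2.1 Linear oracle

For $n\ge p+2$, the Efron–Morris estimator is $\hat M_{\rm EM}=X(I_p-(n-p-1)(X^\top X)^{-1})$. It is shown in [16] that
$$R(M,\hat M_{\rm EM})\le\min_{A}R(M,XA)+2p(p+1).$$
This oracle knows the right singular vectors of $M$, but it is restricted to linear rules.

### 2.2 Equivariant oracle

The group $O(n)\times O(p)$ acts on matrices from the left and right. Let $R_{\rm eq}(M)$ be the smallest risk at $M$ among equivariant estimators, which may be tailored to $M$.

**Lemma 2.1.** *$R_{\rm eq}(M)$ is the Bayes risk of the uniform prior on the orbit of $M$, and $R_{\rm id}(M)\le R_{\rm eq}(M)$.*

*Proof.* The Bayes estimator is $X+\nabla\log g(X)$, where the marginal density $g$ depends only on the singular values. It is therefore equivariant and spectral. Equivariant estimators have constant risk on the orbit, so the Bayes estimator is the best of them. The inequality follows from (1). ∎

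## 3 Median shrinkage estimator and its oracle inequality

### 3.1 Median shrinkage estimator

Put $a=n-p$ and $\beta=1$. Let $J=\{1-p,\dots,p\}$, and extend vectors in $\mathbb R^p$ to $J$ by reflection, so that $x_{1-i}=-x_i$. Set $\nu_{ij}=2a$ if $i+j=1$, and $\nu_{ij}=\beta$ otherwise. Define
$$r_i=x_i-\sum_{j\in J\setminus\{i\}}\frac{\nu_{ij}}{x_i-x_j},\qquad U_{k,m}=\sum_{j\in J,\ |j-k|\ge m}\frac1{(x_j-x_k)^2}.$$
Stein's estimator [19] has coefficients $r_k+1/x_k$. The $r_k$ are very noisy, so we smooth them at many scales. Let $K$ be the absolute dyadic constant given by Lemma 5.1.

At the finest scale, put $\eta_k^{-2}=1+U_{k,K}+1\{a\ge4\}\,a/x_k^2$ and
$$b_k=x_k-\sum_{j\in J\setminus\{k\}}\frac{\nu_{kj}(x_k-x_j)}{\max(\eta_k^2,(x_k-x_j)^2)}.$$

For $1\le k\le p-3m$, take the trapezoid that equals one on $[x_{k+m},x_{k+2m}]$ and vanishes outside $(x_k,x_{k+3m})$. Let $\varphi_i$ be its value at $x_i$, and put
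$$A_{k,m}=\sum_{i=1}^p\varphi_ir_i\Big/\sum_{i=1}^p\varphi_i .$$

To compute $\hat d_k$, start from $z=b_k$. For $m=2K,4K,\dots$ up to $p$, in this order, update
$$z\leftarrow{\rm median}(z,\ A_{k-3m,m},\ A_{k,m}).$$
An undefined left average is read as $-\infty$, and an undefined right average as $+\infty$. The final value is $\hat d_k$, and $\hat M_{\rm MS}=\sum_k\hat d_ku_kv_k^\top$. The cost after the singular value decomposition is $O(p^2)$ operations. Related one-sided multiscale averages are used in monotone regression [5].

### 3.2 Oracle inequality

**Theorem 3.1.** *There is an absolute constant $C$ such that, for all $n\ge p\ge1$ and all $M$,*
$$R(M,\hat M_{\rm MS})-R_{\rm id}(M)={\rm E}\sum_{k=1}^p(\hat d_k-d_k)^2\le Cp.$$

The proof is completed in Section 6. The order of the remainder is optimal, even against the weaker equivariant oracle.

**Proposition 3.1.** *Every estimator satisfies $\sup_M\{R(M,\hat M)-R_{\rm eq}(M)\}\ge p$.*

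*Proof.* Let $M=\tau M_0$, where $M_0$ is a standard Gaussian matrix. The Bayes risk tends to $np$ as $\tau\to\infty$. The nearest point to $X$ on the orbit of $M$ is an equivariant estimator, with error at most $2\|Z\|_{\rm F}$. As $\tau\to\infty$, its error converges to the projection of $Z$ on the tangent space of the orbit, which has dimension $np-p$. By dominated convergence, $\limsup{\rm E}R_{\rm eq}(M)\le np-p$. ∎

## 4 Conditional model

Fix $M$. Let $\theta_1\le\dots\le\theta_p$ be the ordered values of $|d_k|$. Write ${\rm E}_\theta$ for conditional expectation given $\theta$, and put
$$\delta={\rm E}_\theta[d\mid x],\qquad e=d-\theta .$$

**Lemma 4.1.** *Given $\theta$, the pair $(x,d)$ has density proportional to*
$$\Omega(x)\exp(\langle d,x\rangle-|x|^2/2),\qquad \Omega(x)=\prod_kx_k^a\prod_{k<l}(x_l^2-x_k^2)^\beta,$$
*where $0<x_1<\dots<x_p$ and $d$ ranges over the signed permutations of $\theta$.*

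*Proof.* In singular value coordinates, Lebesgue measure is $\Omega(x)\,dx$ times the invariant measure on the singular vectors [12]. The density of $X$ is proportional to $\exp(\langle d,x\rangle-|x|^2/2)$, and $d$ depends only on the singular vectors. The invariant measure is preserved by permuting the pairs $(u_k,v_k)$ and by changing the sign of any $u_k$. ∎

The proof of Theorem 3.1 uses only this lemma and the fact that each $x_k$ is a 1-Lipschitz function of $X$. For use in Section 7.3, we allow any integer $a\ge0$ and any $\beta\in\{1,2,4\}$.

### 4.1 Monotonicity and Stein's identity

**Lemma 4.2.** *For $i<j$ in $J$, we have $\delta_i\le\delta_j$ and ${\rm E}_\theta[(d_i-d_j)_+^2\mid x]\lesssim(x_j-x_i)^{-2}$. In particular, $\delta_k\ge0$ for $k\ge1$.*

*Proof.* Exchanging $d_i$ and $d_j$, together with their reflections, is a signed permutation. It changes $\langle d,x\rangle$ by $\kappa(d_i-d_j)(x_j-x_i)$, where $\kappa\in\{1/2,1\}$. Hence a value $t>0$ of $d_i-d_j$ is at most $e^{-t(x_j-x_i)/2}$ times as likely as $-t$. ∎

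For a sequence $f$ on $J$, let $f[i,j]=(f_j-f_i)/(x_j-x_i)$. For $\phi\in\mathbb R^p$, extended by reflection, let $\|\phi\|_*=\max_{i\ne j}|\phi[i,j]|$.

**Lemma 4.3.** *Let $\phi(x,d)$ be locally Lipschitz in $x$. If $|\phi|$, $\langle\phi,r\rangle$, ${\rm div}\,\phi$ and $\|{\rm E}_\theta[\phi\mid x]\|_*$ are integrable, then*
$${\rm E}_\theta\langle\phi,r-d\rangle={\rm E}_\theta\,{\rm div}\,\phi.$$

*Proof.* The log density has gradient $d-r$. Integrate by parts with cutoffs at distance $\epsilon$ from the boundary and at $|x|=1/\epsilon$. The cutoff terms vanish as $\epsilon\to0$ by the integrability of $\|{\rm E}_\theta[\phi\mid x]\|_*$ and $|\phi|$. ∎

If $\phi$ depends only on $x$, we may replace $d$ by $\delta$. Because of the factor $\Omega$, the following are integrable:

- $(x_j-x_i)^{-q}$, for $1\le i<j$ and $q<2$;
- $x_1^{-q}$, for $q<a+1$;
- $U_{k,m}^2$, for $m\ge8$.

Together with the Gaussian tails, these facts justify each application of Lemma 4.3 below.

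For $f$ on $J$, the field $\phi_i=f_i-f_{1-i}$ has divergence $\sum_J\partial_if_i$, where $\partial_{1-i}=-\partial_i$. It satisfies
$$\langle\phi,r\rangle=\sum_Jf_ir_i=\sum_Jf_ix_i-\sum_{i<j}\nu_{ij}f[i,j].\tag2$$
With $w_i=x_i^2$ and sums over $1,\dots,p$, we also have
$$\sum_ix_ig_ir_i=\sum_i(w_i-a)g_i-\beta\sum_{i\ne j}\frac{w_jg_j-w_ig_i}{w_j-w_i}.\tag3$$
Finally, divided differences in any variable satisfy
$$(F^2c)[i,j]=F_iF_j\,c[i,j]+(F_ic_i+F_jc_j)F[i,j].\tag4$$

### 4.2 Local scales

Let $y_j={\rm E}x_j$ and $\Delta_j=|x_j-y_j|$. Gaussian concentration gives ${\rm P}(\Delta_j>t)\le2e^{-t^2/2}$. Let $\mu$ be the counting measure of $(y_j)_{j\in J}$. Define $\rho_k$ as the smallest dyadic $\rho\ge1$ such that
$$\mu[y_k-L,y_k+L]\le L^{3/2}\rho^{1/2}\quad\text{for all dyadic }L\ge\rho.\tag5$$
This deterministic scale is modeled on the subordination height in [3]. Put
$$S_k(\eta)=\sum_{j\in J}\frac1{(x_j-x_k)^2+\eta^2}.$$
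By (5), the weights $\omega_j=((y_j-y_k)^2+\rho_k^2)^{-1}$ have a bounded sum. Therefore
$$S_k(\rho_k)\lesssim1+Y_k/\rho_k^2,\qquad Y_k=\Delta_k^2+\sum_j\omega_j\Delta_j^2=O_*(1).\tag6$$
Let $\Xi_k={\rm E}_\theta(1+Y_k^2)$, so that ${\rm E}\,\Xi_k\lesssim1$.

## 5 Spacing and variation

### 5.1 Spacing of the singular values

The next lemma says that the singular values near $x_k$ have density $O(\rho_k)$. It is a local and conditional relative of the Wegner estimate in [1].

**Lemma 5.1.** *There is an absolute dyadic $K$ such that ${\rm E}_\theta U_{k,m}\lesssim\rho_k^2/m+\Xi_k$ for all $1\le k\le p$ and $m\ge K$.*

*Proof.* Write $\rho=\rho_k$ and $S=S_k$. Sums in Steps 1 and 2 run over $1,\dots,p$.

Call a positive locally Lipschitz function $G(x)$ *tame* if $|\phi\cdot\nabla G|\lesssim\|\phi\|_*G$ for every $\phi$. Constants and the distances $|x_i-x_j|$, $i,j\in J$, are tame. Sums and minima preserve tameness with the same constant. Boundedly many products and powers also preserve it. For a function $g(w)$, let $xg$ denote the vector $(x_jg(w_j))_j$. Then $\|xg\|_*\le2\sup(|g|+|wg'|)$.

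*Step 1.* Let $G,h,\tau$ be tame, with $x_k\le h$ and $\tau\le2h^2$. Define
$$t=w-w_k,\quad\Gamma=\frac1{t^2+\tau^2},\quad N=\sum_jw_j\Gamma_j,\quad T_l=\sum_jw_j\Gamma_j^2t_j^l,\quad P(\tau)=\tau N.$$
Then $P'=N-2\tau^2T_0=2T_2-N$ and $|P'|\le N$. Take $g=w\Gamma^2(T_0t-T_1)$. We have $\sum_jg_j=0$, and Lemma 4.2 gives
$$\langle xg,\delta\rangle=\sum_{i<j}w_iw_j\Gamma_i^2\Gamma_j^2(\delta_jx_j-\delta_ix_i)(w_j-w_i)\ge0.$$

Apply (4) in the variable $w$, with $F=w\Gamma$ and $c=T_0t-T_1$. For $i=j$, read divided differences as derivatives. Since $F[i,j]=\Gamma_j-w_i\Gamma_i\Gamma_j(t_i+t_j)$, we have $\sum_iF[i,j]=\Gamma_j(\kappa-Nt_j)$, where $\kappa$ does not depend on $j$. Hence
$$\sum_{i,j}(wg)[i,j]=T_0N^2-2N(T_0T_2-T_1^2)\ge-NT_0P'.$$
Also $\sum_jw_jg_j=T_0T_2-T_1^2\le T_0N$, and
$$2\tau^2NT_0(1+\beta P')=N(N-P')(1+\beta P')\le N^2(2+\beta P').$$
Thus (3) yields
$$\langle xg,r\rangle\le\frac{N^2(2+\beta P')}{2\tau^2}+\beta\sum_j|(wg)'(w_j)|.$$

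We next bound the derivative terms. Put $H=h^2/\tau^2$. Then $w\Gamma\lesssim H$, $T_0\le N/\tau^2$ and $|T_1|\le N/\tau$. Regard $w_k,\tau,T_0,T_1$ as parameters of $g$. Let $\tilde g$ be any of $g$, $\tau\partial_\tau g$, $N\tau^{-2}\partial_{T_0}g$ and $N\tau^{-1}\partial_{T_1}g$. Direct differentiation gives
$$|\tilde g|+|w\tilde g'|+|w\,\partial_{w_k}g|\lesssim NH\tau^{-2}\,w\Gamma .$$
In particular, $\|x\tilde g\|_*\lesssim NH^2/\tau^2$. The parameters $\tau$ and $T_0$ are tame. The parameter $T_1$ is a difference of two sums of tame terms, each sum being at most $N/\tau$. The chain rule therefore gives
$$|{\rm div}(xg)|+\sum_j|(wg)'(w_j)|+\|xg\|_*\lesssim NH(N+H)/\tau^2.$$
Lemma 4.3 with $\phi=2G\tau^2(N+H)^{-2}xg$ now shows that
$$0\le{\rm E}_\theta\,G\Big\{\frac{N^2}{(N+H)^2}(2+\beta P')+CH\Big\}.$$
Since $|P'|\le N$, it follows that ${\rm E}_\theta\,G\{P'(\tau)+C+CH\}\ge0$.

For tame $\tau_0,\tau_1\le h^2$, use this with $\tau=\tau_1+\lambda\tau_0$ and weight $G\tau_0$. Integrating over $\lambda\in[0,1]$ gives
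$${\rm E}_\theta\,GP(\tau_1)\le{\rm E}_\theta\,G\{P(\tau_1+\tau_0)+C\tau_0+Ch^2/\tau_1\}.\tag7$$

*Step 2.* We need a second inequality near the origin. For tame $\ell$, put $F=(w+\ell^2)^{-1}$, $Q(\ell)=\ell\sum_jF_j$ and $g=F^2$. Then $\langle xg,\delta\rangle\ge0$ and $|Q'|\le Q/\ell$. By (4) with $c=w$, we have $\sum_{i,j}(wg)[i,j]=-QQ'/\ell$. Hence (3) gives
$$\langle xg,r\rangle\le(Q/\ell)(1+\beta Q')+CQ/\ell^3.$$
Moreover, $|{\rm div}(xg)|+\|xg\|_*\lesssim\ell^{-2}(Q/\ell+\ell^{-2})$. Lemma 4.3 with $\phi=G\,xg/(Q/\ell+\ell^{-2})$ gives ${\rm E}_\theta\,G\{Q'(\ell)+C+C\ell^{-2}\}\ge0$. Integrating as before, for tame $\ell_0,\ell_1$,
$${\rm E}_\theta\,GQ(\ell_1)\le{\rm E}_\theta\,G\{Q(\ell_1+\ell_0)+C\ell_0+C/\ell_1\}.\tag8$$

*Step 3.* Let $U=U_{k,m}$ with $m\ge8$. Define the tame functions
$$\eta=\min(\rho,\sqrt{m/U}),\qquad h=x_k+\eta,\qquad\ell=\min(h,\rho).$$
Comparing term by term, we find
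$$\eta S(\eta)\lesssim\frac{P(h\eta)}h+\frac\eta hQ(h),\qquad\frac{P(h\eta+h\ell)}h\lesssim\ell S(\ell).$$
In the first bound, $P$ covers the indices with $x_j\ge h/4$, and the other $j\in J$ satisfy $|x_j-x_k|+\eta\gtrsim|x_j|+h$. For the second bound, treat $x_j\le2h$ and $x_j>2h$ separately. In the same way,
$$\ell S(\ell)+\frac\eta hQ(h)\lesssim\rho S(\rho)+1\{h<\rho\}Q(\ell),\qquad\frac{\rho^2Q(\ell+\rho)}{(\rho+h)^2}\lesssim\rho S(\rho).$$

Apply (7) with $G=1/(h\eta)$, $\tau_1=h\eta$ and $\tau_0=h\ell$. Apply (8) with $G=\rho^2/(\eta(\rho+h)^2)$, $\ell_1=\ell$ and $\ell_0=\rho$. The resulting fields have $\|\phi\|_*\lesssim\rho\eta^{-3}$, which is integrable. We obtain
$${\rm E}_\theta S(\eta)\le C_0\,{\rm E}_\theta\{\rho(1+S(\rho))/\eta+\eta^{-2}\},$$
where $C_0$ does not depend on $m$.

Next, $S(\sqrt{m/U})\ge U/2$. Indeed, if every $x_j$ with $|j-k|\ge m$ is at distance at least $\sqrt{m/U}$ from $x_k$, this holds term by term. Otherwise, at least $m$ points lie within that distance.

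Consequently $U\le2S(\rho)$ on $\{\eta=\rho\}$, while $U=m\eta^{-2}\le2S(\eta)$ on $\{\eta<\rho\}$. Take $K\ge\max(8,4C_0)$ and $m\ge K$. Absorbing the term $\eta^{-2}$ and using Young's inequality, we get
$${\rm E}_\theta U\lesssim\frac{\rho^2}m{\rm E}_\theta(1+S(\rho))^2+{\rm E}_\theta(1+S(\rho)).$$
The lemma follows from (6). ∎

### 5.2 Variation of the ideal singular values

**Lemma 5.2.** *If $1\le k<l\le p$, $\rho_k=\rho_l=\rho$ and $y_l-y_k\le\rho$, then ${\rm E}(d_l-d_k)\lesssim\rho$.*

*Proof.* For $i\in J$, put
$$\alpha_i=x_i+\beta\sum_{j\in J}\frac{x_j-x_i}{(x_j-x_i)^2+\rho^2}.$$
Differentiating in the center and using (6) gives $\alpha_l-\alpha_k=O_*(\rho)$. Pairing $j$ with $1-j$ gives $|\alpha_l|\lesssim(x_l+\rho)(1+S_l(\rho))$. Also $\alpha_{1-k}=-\alpha_k$.

*Step 1.* Let $i\in\{l,1-k\}$. Choose $m\in\{0,\dots,p-i\}$ to maximize $\sqrt m-(y_{i+m}-y_i)$, and put $i'=i+m$ and $\ell=\sqrt{m+1}$. Then $y_{i'}-y_i\le\sqrt m$, so (5) implies $m\lesssim\rho^2$. Maximality also gives $y_{i'+s}-y_{i'}\ge\sqrt{m+s}-\sqrt m$. Define
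$$\zeta=\max\Big\{1,\ \max_{s\ge1}\frac{\sqrt{m+s}}{\max(\ell,x_{i'+s}-x_{i'})}\Big\}.$$
If $\zeta>\lambda\ge4$, then $\Delta_{i'+s}+\Delta_{i'}\ge\sqrt{m+s}/2$ for some $s$ with $m+s>\lambda^2$. A union bound gives $\zeta=O_*(1)$.

Put
$$f_j=1\{j\ge i\}\big(1-(x_j-x_{i'})_+/\ell\big)_+,\qquad\pi=f\Big/\sum_Jf_j.$$
The sum of $f$ is at least $\ell^2$, and its support has $O(\zeta^2\ell^2)$ points. These lie within $W_i=x_{i'}-x_i+\ell=O_*(\rho)$ of $x_i$. Let $D=2W_i+\rho$. In (2), the pairs of mirror images contribute $-a\sum_jf_j/x_j$. We bound the other pairs as follows.

- For $j$ in the support, the points farther than $D$ from $x_i$ contribute $f_j\{\alpha_i-x_i+O(D(1+S_i(\rho)))\}$.
- Among the remaining pairs $j<j'$, the difference $f[j,j']$ is negative only if $f_j>0$ and $j'=i'+s$ with $s\ge1$. In that case $-f[j,j']\le1/\max(\ell,x_{j'}-x_{i'})\le\zeta/\sqrt s$. At most $2D^2S_i(\rho)$ values of $s$ occur.

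Since also $|\sum_J\partial_j\pi_j|\lesssim\zeta^2$, we obtain
$$\sum_J(\pi_jr_j-\partial_j\pi_j)\le\alpha_i-a\sum_J\pi_j/x_j+O_*(\rho).\tag9$$
Moreover, $\delta_i\le\sum_J\pi_j\delta_j$ by Lemma 4.2.

*Step 2.* For $i=l$, Lemma 4.3 and (9) give
$$0\le{\rm E}\delta_l\le{\rm E}\{\alpha_l-a/(x_l+W_l)\}+C\rho.\tag{10}$$
Jensen's inequality then implies $a\lesssim(y_l+\rho)^2$.

For $i=1-k$, we keep the window away from the origin. Put
$$D_*=\rho+W_l+W_{1-k}+x_l-x_k=O_*(\rho),\qquad G=\min\{1,(x_k/D_*-2)_+\}.$$
The derivative of $G$ along the field defined by $\pi$ is bounded. Lemma 4.3 with $f=G\pi$ therefore gives
$$-{\rm E}\delta_k\le{\rm E}\,G\delta_{1-k}\le{\rm E}\,G\{-\alpha_k+a/(x_k-W_{1-k})\}+C\rho.$$
Adding (10), we obtain
$${\rm E}(\delta_l-\delta_k)\lesssim\rho+{\rm E}|\alpha_l-\alpha_k|+{\rm E}\,G\frac{aD_*}{x_k^2}+{\rm E}(1-G)|\alpha_l|.$$
On $\{G>0\}$ we have $x_k\ge2\rho$, so $a/x_k^2\lesssim(1+\Delta_k)^2$. On $\{G<1\}$ we have $x_l\le4D_*$. Hence every term is $O(\rho)$. ∎

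## 6 Proof of the oracle inequality

### 6.1 Accuracy of the local estimates

Let $\bar A_{k,m}$ be the average $A_{k,m}$ with $d_i$ in place of $r_i$. For fixed $k$, let $F_i=(1-(x_i-x_k)^2/\eta_k^2)_+$ for $i\in J$.

**Lemma 6.1.** *We have*
$${\rm E}_\theta\sum_JF_i^2(d_i-b_k)^2\lesssim{\rm E}_\theta\eta_k^{-2}\lesssim\rho_k^2+\Xi_k.\tag{11}$$
*For dyadic $m\ge2K$ and $1\le k\le p-3m$,*
$${\rm E}_\theta(A_{k,m}-\bar A_{k,m})^2\lesssim\sum_{j\in\{k+m,\,k+2m\}}\Big(\frac{\rho_j^2}{m^2}+\frac{\Xi_j}m\Big).\tag{12}$$

*Proof.* Suppose first that $a\ge4$, and let $\varphi(x)\in\mathbb R^p$ be nonnegative. Apply Lemma 4.3 to the field $\varphi_i^2/x_i$. Since $\delta\ge0$, identity (3) gives
$$(a-1){\rm E}_\theta\sum_i\frac{\varphi_i^2}{x_i^2}\le{\rm E}_\theta\Big\{|\varphi|^2+2\beta\sum_{i<j}\frac{|\varphi_j^2-\varphi_i^2|}{x_j^2-x_i^2}+2\sum_i\frac{\varphi_i|\partial_i\varphi_i|}{x_i}\Big\}.\tag{13}$$

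*Proof of (11).* Let $\eta$ be either $\eta_k$ or $\tilde\eta=(1+U_{k,K})^{-1/2}$. Then $|\partial_i\eta|\lesssim1$ and
$$\sum_J\min\{\eta^{-2},(x_j-x_k)^{-2}\}\lesssim\eta^{-2}.\tag{14}$$
In particular, only $O(1)$ points lie within $3\eta$ of $x_k$.

If $a\ge4$, use (13) with $\varphi_i=(1-(x_i-x_k)^2/\tilde\eta^2)_+$. By (14), the expression in braces is at most a constant times $\tilde\eta^{-2}+\tilde\eta^{-1}(\sum\varphi_i^2/x_i^2)^{1/2}$. Young's inequality gives ${\rm E}_\theta\,a/x_k^2\lesssim{\rm E}_\theta\tilde\eta^{-2}$. With Lemma 5.1, this proves the second inequality in (11) for every $a$.

Now let $\eta=\eta_k$, $c_i=d_i-b_k$ and $f=F^2c$. Note that $b_k=x_k-\sum_{j\ne k}\nu_{kj}F[k,j]$. By (2) and (4),
$$\sum_Jf_i(r_i-b_k)=\sum_JF_ic_iB_i-\sum_{i<j}\nu_{ij}F_iF_j\,d[i,j],$$
where
$$B_i=F_i(x_i-x_k)+F_i\sum_{j\ne k}\nu_{kj}F[k,j]-\sum_{j\ne i}\nu_{ij}F[i,j].$$
The sum involving $d[i,j]$ has nonnegative expectation by Lemma 4.2.

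We claim that $|B_i|\lesssim1/\eta$ when $F_i>0$. Each point within $3\eta$ of $x_k$ contributes $O(1/\eta)$. Each farther point contributes $O(\eta/(x_j-x_k)^2)$, and these are summed by (14). The mirror terms are $O(1/\eta)$ if $a\le3$. If $a\ge4$, then $\eta\le x_k/2$, and they equal $aF_i(1/x_k-1/x_i)=O(1/\eta)$. This proves the claim.

Similarly, $|\partial_iF_i|\lesssim1/\eta$ and $|\partial_ib_k|\lesssim\eta^{-2}$. The vector $\delta$ is a smooth equivariant function of $x$ with $\|\delta\|_*$ bounded, so Lemma 4.3 applies. It gives
$${\rm E}_\theta\sum F_i^2c_i^2\lesssim{\rm E}_\theta\Big\{\eta^{-1}\sum|F_ic_i|+\eta^{-2}\Big\}.$$
The support of $F$ has $O(1)$ points, so (11) follows.

*Proof of (12).* Let $\varphi$ be the trapezoid weights. Put
$$D_1=x_{k+m}-x_k,\qquad D_2=x_{k+3m}-x_{k+2m},\qquad\bar U=U_{k+m,m/2}+U_{k+2m,m/2}.$$
Then $D_1^{-2}+D_2^{-2}\lesssim\bar U/m$. One checks that $\varphi\cdot\nabla\varphi_i=0$ and ${\rm div}\,\varphi=(m-1)(D_1^{-1}-D_2^{-1})$.

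Let $T=\langle\varphi,r-d\rangle-{\rm div}\,\varphi$. Lemma 4.3 with $\phi=T\varphi$ gives ${\rm E}_\theta T^2={\rm E}_\theta\,\varphi\cdot\nabla T$, and
$$\varphi\cdot\nabla T=|\varphi|^2+a\sum_i\frac{\varphi_i^2}{x_i^2}+\beta\mathcal E+(m-1)(D_1^{-2}+D_2^{-2}),$$
where
$$\mathcal E=\sum_{1\le i<j\le p}\Big\{\frac{(\varphi_j-\varphi_i)^2}{(x_j-x_i)^2}+\frac{(\varphi_j+\varphi_i)^2}{(x_j+x_i)^2}\Big\}.$$
For $i$ in the support, we have
$$\frac{\varphi_i}{x_i-z}\le\frac1{x_{k+m}-z}\quad(z\le x_k),\qquad\frac{\varphi_i}{z-x_i}\le\frac1{z-x_{k+2m}}\quad(z\ge x_{k+3m}).$$
The $O(m^2)$ pairs inside the window have slopes at most $D_1^{-1}+D_2^{-1}$. Hence $\mathcal E\lesssim m\bar U$ and $\varphi_i/x_i\le1/D_1$.

The term containing $a$ is thus $O(\bar U)$ if $a\le3$. If $a\ge4$, its expectation is $O(m\,{\rm E}_\theta(1+\bar U))$ by (13). Also $({\rm div}\,\varphi)^2\lesssim m\bar U$. Since $\sum\varphi_i\ge m$, the left side of (12) is $O({\rm E}_\theta(1+\bar U)/m)$. Lemma 5.1 completes the proof. ∎

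### 6.2 Reduction to a monotone sequence

Let $O_{k,m}=\theta_{k+8m}-\theta_{k-8m}$ if both indices lie in $\{1,\dots,p\}$, and $O_{k,m}=\infty$ otherwise. Define
$$\mathcal L=\sum_{k=1}^p\ \sum_{m=K,2K,4K,\dots}\min(\rho_k^2/m^2,\ O_{k,m}^2).$$

**Lemma 6.2.** ${\rm E}_\theta|e|^2\lesssim\mathcal L+\sum_k\Xi_k$.

*Proof.* On $J$, the sequence $d$ is a permutation of the increasing sequence $\theta$. If $d_k>\theta_k$, then some $l>k$ has $d_l\le\theta_k$, and the opposite case is symmetric. Thus
$$e_k^2\le\sum_{l>k}(d_k-d_l)_+^2+\sum_{l<k}(d_l-d_k)_+^2.$$
Use (11) for the terms with $|x_l-x_k|\le\eta_k/2$. Use Lemma 4.2 and (14) for the others. This gives
$${\rm E}_\theta e_k^2\lesssim\rho_k^2+\Xi_k.\tag{15}$$

Suppose that $O_{k,m}<\infty$. At least $m$ indices $l\ge k+m$ have $d_l\le\theta_{k+2m}$. Hence
$$(d_k-\theta_{k+2m})_+^2\le\frac1m\sum_{l\ge k+m}(d_k-d_l)_+^2.$$
The same argument applies on the left. By Lemmas 4.2 and 5.1,
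$${\rm E}_\theta e_k^2\lesssim O_{k,m}^2+\rho_k^2/m^2+\Xi_k.$$
Take the largest dyadic $m\ge K$ with $O_{k,m}\le\rho_k/m$. The first two terms are then at most a constant times the $(k,2m)$ term of $\mathcal L$. If there is no such $m$, use (15) and the $(k,K)$ term. ∎

**Lemma 6.3.** ${\rm E}_\theta|\hat d-\theta|^2\lesssim{\rm E}_\theta|e|^2+\mathcal L+\sum_k\Xi_k$.

*Proof.* Fix $k$. Put $N_K=|b_k-d_k|$. For $m\ge2K$, let $N_m$ be the largest error $|A-\bar A|$ among the averages used for $k$ at scale $m$, or zero if there are none. Let $O'_m=\theta_{k+3m}-\theta_{k-3m}$, again infinite when an index is out of range. Let $h_k$ be a constant multiple of the discrete Hardy–Littlewood maximal function of $e$ at $k$. We choose the constant so that $h_k$ bounds $|e_k|$ and the corresponding trapezoid averages of $|e|$.

Since $\theta$ is increasing, the left average is at most $\theta_k+h_k+N_m$, and the right average is at least $\theta_k-h_k-N_m$. An update therefore cannot raise $|z-\theta_k|$ above the larger of its previous value and $h_k+N_m$. Also, both averages are within $O'_m+h_k+N_m$ of $\theta_k$, and so is the median. Consequently, for every scale $m\ge2K$ in use,
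$$|\hat d_k-\theta_k|\le h_k+\min\Big\{\max_{m'\ge K}N_{m'},\ O'_m+\max_{m'\ge m}N_{m'}\Big\}.$$
Take $m=2m_*$, where $m_*$ is the largest scale with $N_{m_*}>O'_{2m_*}$. If there is no such scale, use the first bound. In both cases,
$$|\hat d_k-\theta_k|\le h_k+2\max_m\min(N_m,O'_{2m}).$$

Square this and replace the maximum by a sum. Since $O'_{2m}$ is a function of $\theta$, we can apply Lemma 6.1 inside the minimum. The indices $j$ arising there satisfy $|j-k|\le2m$, so $O'_{2m}\le O_{j,m}$. Each pair $(j,m)$ arises for at most four values of $k$. Finally, $\sum_kh_k^2\lesssim|e|^2$ by the maximal inequality. ∎

*Proof of Theorem 3.1.* Partition $\{1,\dots,p\}$ into cells. Two indices share a cell when they have the same scale $\rho$ and their $y$-values lie in the same dyadic interval of length $\rho$. For a cell $\mathcal C$, let $\rho_{\mathcal C}$ be its scale, and let $k$ and $l$ be its smallest and largest elements. By Lemma A.2, its contribution to $\mathcal L$ is $O(\rho_{\mathcal C}^2+\rho_{\mathcal C}(\theta_l-\theta_k))$. By Lemma 5.2,
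$${\rm E}(\theta_l-\theta_k)\lesssim\rho_{\mathcal C}+{\rm E}|e_k|+{\rm E}|e_l|.$$
Lemma A.1 gives $\sum_{\mathcal C}\rho_{\mathcal C}^2\lesssim p$. Summing over cells and using the Cauchy–Schwarz inequality, we get
$${\rm E}\mathcal L\lesssim p+\sqrt{p\,{\rm E}|e|^2}.$$
Lemma 6.2 gives ${\rm E}|e|^2\lesssim p+{\rm E}\mathcal L$, and $|e|\le2\|M\|_{\rm F}$ is bounded. Hence ${\rm E}|e|^2$ and ${\rm E}\mathcal L$ are both $O(p)$. Lemma 6.3 and $\hat d-d=\hat d-\theta-e$ finish the proof. ∎

## 7 Adaptive minimaxity

### 7.1 Invariant parameter spaces

**Corollary 7.1.** *For every set $\Theta$ invariant under $O(n)\times O(p)$,*
$$\sup_{M\in\Theta}R(M,\hat M_{\rm MS})\le\inf_{\hat M}\sup_{M\in\Theta}R(M,\hat M)+Cp.$$
*For every invariant prior, the average risk of $\hat M_{\rm MS}$ exceeds the Bayes risk by at most $Cp$.*

*Proof.* By Lemma 2.1, the minimax risk is at least $\sup_\Theta R_{\rm eq}$, and the Bayes risk is at least the prior mean of $R_{\rm eq}$. Now apply Theorem 3.1. ∎

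Thus $\hat M_{\rm MS}$ is exactly asymptotically minimax on every sequence of invariant sets whose minimax risk is of larger order than $p$. The sets need not be convex. For example, consider matrices of rank at most $r$, on which soft thresholding was analyzed in [8]. This set contains a subspace of dimension $rn$, so $\hat M_{\rm MS}$ is minimax on it up to the factor $1+Cp/(rn)$, simultaneously for all $r\ge1$.

### 7.2 Multivariate Gaussian sequence model

In the model of [16], vectors $\gamma_1,\gamma_2,\dots\in\mathbb R^p$ are observed in independent ${\rm N}_p(0,\varepsilon^2I_p)$ noise. We use the loss $\sum_i|\hat\gamma_i-\gamma_i|^2$. Split $\{1,\dots,N\}$ into blocks of sizes $n_1,n_2,\dots$, and let $M_j$ be the $n_j\times p$ matrix of means in block $j$. Let $\hat\gamma_{\rm MS}$ apply median shrinkage to each block, after rescaling by $\varepsilon$ and transposing if $n_j<p$. It estimates zero for $i>N$.

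**Corollary 7.2.** *If $\Theta$ is invariant under separate left and right orthogonal transformations of each $M_j$, then*
$$\sup_\Theta R(\gamma,\hat\gamma_{\rm MS})\le\inf_{\hat\gamma}\sup_\Theta R(\gamma,\hat\gamma)+C\varepsilon^2\sum_j\min(n_j,p)+\sup_\Theta\sum_{i>N}|\gamma_i|^2.$$

*Proof.* For $\gamma\in\Theta$, the product of the uniform priors on the orbits of the $M_j$ is supported in $\Theta$. Apply Lemma 2.1 and Theorem 3.1 to each block. ∎

This covers Sobolev- and Besov-type bodies defined through Schatten norms of the blocks, with or without rank constraints. The number of channels $p$ is unrestricted.

### 7.3 Polar actions

A compact group $\mathcal G$ of orthogonal transformations of a Euclidean space is *polar* if some subspace meets every orbit, and always orthogonally. The dimension $c$ of this subspace is the dimension of the orbit space. Examples are the actions on complex rectangular matrices and on symmetric or Hermitian matrices. Let $X=M+Z$ with $Z$ standard Gaussian, and let $R_{\mathcal G}(M)$ be the best equivariant risk at $M$.

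**Theorem 7.1.** *For every polar group,*
$$c\le\inf_{\hat M}\sup_M\{R(M,\hat M)-R_{\mathcal G}(M)\}\le Cc.$$

*Proof.* The lower bound is proved as in Proposition 3.1. As in Lemma 2.1, the best equivariant estimator lies in the normal space to the orbit through $X$. It therefore suffices to estimate the projection of $M$ on this space with mean squared error $O(c)$.

By Dadok's theorem [7], the identity component of $\mathcal G$ has the same orbits as the isotropy representation of a symmetric space. We may treat the factors of this space separately. On the flat factor and on the finitely many exceptional types, use $X$ itself.

For classical root systems of type $B$, $C$, $BC$ or $D$, the polar integration formula [12] gives Lemma 4.1 with $\beta\in\{1,2,4\}$ and an integer $a\ge0$. In type $D$, we first enlarge the group by an element that changes one sign. The map $X\mapsto x$ is 1-Lipschitz, so Sections 4–6 apply.

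Type $A$ consists of traceless Hermitian matrices over the reals, complex numbers or quaternions. We may restore the trace by adding an independent Gaussian coordinate. For a Hermitian mean $M$, apply the square matrix case to the mean $LI+M$ and let $L\to\infty$. Almost surely, $x_k-L$ converges to the $k$th eigenvalue of $M+(Z+Z^*)/2$, and $v_k$ converges to its eigenvector $v$ for a suitable choice of phase. Since $|u_k-v_k|=O(1/L)$, we have $d_k-L\to v^*Mv$. The estimate $\hat d_k-L$ converges to the same procedure with the mirror terms deleted, which depends only on the eigenvalues. Fatou's lemma gives the bound. ∎

## 8 Conclusion

We have shown that the price of ideal singular value shrinkage has exact order $\min(n,p)$, uniformly over all mean matrices. More generally, for polar actions the price is proportional to the number of parameters that label an orbit.

Several questions remain. We have not evaluated the constants $K$ and $C$, and the noise is Gaussian with known variance. Our results concern the Frobenius loss, so they do not address the problem in [16] of losses and ellipsoids that do not commute. Finally, the left action of $O(n)$ that underlies the Efron–Morris estimator is not polar for $p\ge2$. We do not know whether Theorem 7.1 holds for every compact group.

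## Appendix: Technical lemmas

**Lemma A.1.** *The cells in Section 6.2 satisfy $\sum_{\mathcal C}\rho_{\mathcal C}^2\lesssim p$.*

*Proof.* Cells with $\rho=1$ contribute at most $p$. If $\rho_k=\rho\ge2$, then (5) fails for $\rho/2$ at some dyadic $L\ge\rho/2$. Hence some dyadic interval $I$ of length $L$, within distance $L$ of $y_k$, satisfies
$$L^{3/2}\rho^{1/2}/5\le\mu(I)\le4L^2,$$
where the upper bound is (5) at radius $2L$. For given $I$ and $\rho$, there are $O(|I|/\rho)$ such cells, and $\rho\le25\mu(I)^2/|I|^3$. Summing over dyadic $\rho$, it remains to bound
$$\sum_{I:\ \mu(I)\le4|I|^2}\mu(I)^2/|I|^2.$$

We use a Bellman function argument. Let $B(I)=\mu(I)^2/(\mu(I)+4|I|^2)$, so that $B(I)\le\mu(I)$. By the Cauchy–Schwarz inequality, the two halves of $I$ satisfy
$$B(I')+B(I'')\ge\frac{\mu(I)^2}{\mu(I)+2|I|^2}.$$
Thus $B(I')+B(I'')-B(I)$ is always nonnegative, and it is at least $\mu(I)^2/(24|I|^2)$ when $\mu(I)\le4|I|^2$. These increments telescope, with total at most $\mu(\mathbb R)=2p$. ∎

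**Lemma A.2.** *For $\rho>0$ and $1\le k\le l\le p$,*
$$\sum_{j=k}^l\sum_{m=K,2K,\dots}\min(\rho^2/m^2,O_{j,m}^2)\lesssim\rho^2+\rho(\theta_l-\theta_k).$$

*Proof.* For each $m$, at most $16m$ indices $j$ have $[j-8m,j+8m]\not\subset[k,l]$. Over all scales, they contribute $O(\rho^2)$.

For a dyadic interval $I$ of integers, let $T_I=\sum_{i\in I\cap[k,l)}(\theta_{i+1}-\theta_i)$ and $t_I=|I|T_I$. Each remaining $O_{j,m}$ is bounded by a sum of at most 17 terms $T_I$ with $|I|=m$. Each $I$ is used for $O(m)$ values of $j$. The remaining contribution is therefore at most a constant times
$$\sum_{I:\,T_I>0}T_I\min(\rho^2/t_I,\,t_I)=\sum_{i=k}^{l-1}(\theta_{i+1}-\theta_i)\sum_{I\ni i,\ T_I>0}\min(\rho^2/t_I,\,t_I).$$
Along the intervals containing $i$, the value $t_I$ at least doubles at each step. Hence the inner sum is $O(\rho)$. ∎
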